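\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}

\title[The Inequalities of Beauville and Castelnuovo]{The Inequalities of Beauville and Castelnuovo in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, uniform in the characteristic, of the inequalities of Beauville and Castelnuovo for surfaces of general type. In the first, Nakayama's lemma replaces the analysis of a double cover. In the second, the linear Cauchy--Davenport inequality replaces general position. As an application, we recover the description of the canonical map of Horikawa surfaces.
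\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a minimal surface of general type over an algebraically closed field $k$. Noether's bound $K_X^2\geq 2p_g-4$ can be improved once one knows how the canonical map behaves. Over the complex numbers, the two basic improvements are due to Beauville \cite{Bea} and Castelnuovo \cite{Cas}. Liedtke \cite{Lie} extended them to positive characteristic, and the purpose of this article is to give a simpler proof of his theorem.

\begin{Theoremx}
Let $X$ be a minimal surface of general type over an algebraically closed field of any characteristic.
\begin{enumerate}
\item If the image of the canonical map is a curve, then $K_X^2\geq 3p_g-6$.
\item If the canonical map is birational onto its image, then $K_X^2\geq 3p_g-7$.
\end{enumerate}
\end{Theoremx}

A computation of Beauville, which we keep, reduces (1) to a single case: $X$ has a genus $2$ fibration $f:X\to B$, and the fixed part of $|K_X|$ contains twice a section $C$. At this point both \cite{Bea} and \cite{Lie} pass to a ruled surface by a map of degree $2$. In characteristic $2$ this map can be inseparable. The proof in \cite{Lie} therefore constructs it from $f_*\omega_X$, studies its base points on every fiber, resolves them, and transports the canonical system to the ruled surface. We stay on $X$ and show directly that $f_*\OO_X(2C)\to\OO_C(2C)$ is surjective. The inequality is then Riemann--Roch on $B$.

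For (2), the article \cite{Lie} refers to the complex proof in \cite{Bea}. The classical method uses that a general hyperplane section of a curve is in linearly general position. This can fail in positive characteristic, and we refer to Rathmann \cite{Ra} and Ballico \cite{Ba} for substitutes. We regard the generic hyperplane section as a field extension. It has no intermediate fields, so a linear version of the Cauchy--Davenport inequality applies. That inequality has a proof of a few lines, which we include.

Recall that $X$ is an \emph{even Horikawa surface} if $K_X^2=2p_g-4$, and an \emph{odd Horikawa surface} if $K_X^2=2p_g-3$. From the two inequalities we also deduce the basic structure theorem of \cite{Lie}, without the vanishing theorem of Ekedahl used there.

\begin{Theoremx}
Let $X$ be an even Horikawa surface, or an odd one with $p_g\geq5$. Then the canonical map has degree $2$ onto a rational surface of degree $p_g-2$ in $\PP^{p_g-1}$. In the even case $|K_X|$ has no base points. In the odd case it has exactly one, and a single blow-up removes it.
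\end{Theoremx}

We do not revisit the further results of \cite{Lie} on classification, existence, moduli, cohomology and lifting.

\medskip
In Section \ref{sec:canonical} we prove the two inequalities.

In Section \ref{sec:horikawa} we apply them to Horikawa surfaces.

\section{Inequalities for the canonical map}
\label{sec:canonical}

This section contains the proof of the first theorem. Besides adjunction, and Riemann--Roch and duality for curves, we use three standard facts, valid in every characteristic.
\begin{itemize}
\item[-] \emph{Hodge index theorem} \cite[Theorem V.1.9]{Har}. If $M,N$ are divisors on a smooth projective surface with $M^2>0$, $MN=0$ and $N^2\geq0$, then $N$ is numerically trivial.
\item[-] \emph{Zariski's lemma} \cite[Theorem 9.1.23]{Liu1}. On a smooth projective surface fibered over a curve, a nonzero divisor supported on some, but not all, components of a connected fiber has negative self-intersection.
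\item[-] \emph{Bertini's theorems} \cite[Section I.6]{Jou}. A general hyperplane section of a smooth locally closed subvariety of $\PP^n$ is smooth. If a morphism from an irreducible variety to $\PP^n$ has image of dimension at least $2$, then the preimage of a general hyperplane is irreducible.
\end{itemize}

For a minimal surface $X$ of general type, $K_X$ is nef and $K_X^2>0$. Suppose that $p_g\geq2$, and write $|K_X|=|M|+Z$ with fixed part $Z$. Let $\pi:\widetilde X\to X$ be obtained by successively blowing up the base points of $|M|$, and let $m_i\geq1$ be their multiplicities. The resulting base point free system $|L|$ defines the canonical map $\phi:\widetilde X\to\PP^{p_g-1}$. Since $K_X$ and $M$ are nef, all terms on the right of
\begin{equation}
\label{eq:defect}
K_X^2-L^2\,=\,K_XZ+MZ+\sum m_i^2
\end{equation}
are nonnegative.

\subsection*{First case: the canonical image is a curve}

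We begin with the lemma that replaces the double cover. It produces, near each fiber, a function that behaves like the coordinate $x$ of a Weierstrass equation; compare the pointed Weierstrass models in \cite{Lo} and \cite{Liu2}. The closed fibers may be reducible or non-reduced, and the generic fiber need not be smooth.

\begin{Lemma}
\label{lem:section}
Let $f:X\to B$ be a morphism from a smooth projective surface to a smooth curve with $f_*\OO_X=\OO_B$, whose generic fiber $X_\eta$ has positive arithmetic genus. Let $C\subset X$ be a section with $h^0(X_\eta,\OO(2C))=2$. Then, identifying $C$ with $B$, restriction to $C$ gives an exact sequence
$$
0\,\to\,\OO_B\,\to\,f_*\OO_X(2C)\,\stackrel{\rho}{\to}\,\OO_C(2C)\,\to\,0.
$$
\end{Lemma}

\begin{proof}
No function on $X_\eta$ has a simple pole at $C$ as its only pole, since it would identify the regular curve $X_\eta$ with $\PP^1_{k(B)}$. Hence $\ker\rho=f_*\OO_X(C)=\OO_B$. As $f_*\OO_X(2C)$ has rank $2$, we get $\rho\neq0$.

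We prove surjectivity at a closed point $b\in B$. Let $t$ be a uniformizer of $R=\OO_{B,b}$ and put $Y=X\times_B\Spec R$. The section $C$ meets the closed fiber transversally in one point $P$. This point lies on a unique component $A$, which has multiplicity one. Choose a function $x\in H^0(Y,\OO(2C))$ such that $\rho(x)$ generates the image of $\rho$ over $R$. Its restriction $\bar x\in k(A)$ is regular outside $P$ and has a pole of order at most $2$ at $P$. If the order is $2$, then $\rho(x)$ generates $\OO_C(2C)$ at $P$ and we are done. We exclude the other two possibilities.

\emph{Suppose that $\bar x$ has no pole.} Then it is a constant $c\in k$, and $y=(x-c)/t$ has no pole along $A$. On $Y$, write $\divisor(y)+2C=G-W$, where $G$ and $W$ are effective without common components. Then $W$ is supported on the closed fiber and does not contain $A$, so $CW=0$. Intersecting with $W$ gives $W^2=GW\geq0$, and so $W=0$ by Zariski's lemma. Thus $y\in H^0(Y,\OO(2C))$ and $\rho(x)=t\rho(y)$, contrary to the choice of $x$.

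\emph{Suppose that $\bar x$ has a simple pole.} Let $u$ be a local equation of $C$ at $P$, and let $N=\OO_{X,P}[u^{-1}]/\OO_{X,P}$ be the $R$-module of principal parts along $C$. The sequences $0\to\OO_Y\to\OO_Y(nC)\to\OO_{nC}(nC)\to0$ give, in the limit over $n$, an exact sequence
$$
H^0(Y\setminus C,\OO_Y)\,\to\,N\,\stackrel{\delta}{\to}\,H^1(Y,\OO_Y).
$$
The powers of $\bar x$ span $N/tN=k(A)/\OO_{A,P}$, and $\delta$ kills the principal parts of the powers of $x$. Therefore $\delta(N)=t\,\delta(N)$. As $H^1(Y,\OO_Y)$ is a finitely generated $R$-module, Nakayama's lemma gives $\delta(N)=0$. So $u^{-1}$ is the principal part of a function regular on $Y\setminus C$. This contradicts the first sentence of the proof.
\end{proof}

The case distinction and the numerical estimates in the next proof are those of \cite[Lemme 5.3]{Bea}, as in \cite{Lie}.

\begin{Theorem}
\label{thm:pencil}
Let $X$ be a minimal surface of general type whose canonical image is a curve. Then $K_X^2\geq3p_g-6$.
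\end{Theorem}

\begin{proof}
We may assume $p_g\geq3$. Let $f:\widetilde X\to B$ be the Stein factorization of $\phi$. Then $L\sim f^*D$ for a divisor $D$ on $B$ with $h^0(D)\geq p_g$, so that
$$
a\,:=\,\deg D\,\geq\,p_g-1\,\geq\,2.
$$
Let $F$ be the image in $X$ of a general fiber. It is nef, and $K_X\equiv aF+Z$. In particular $K_X^2\geq aK_XF$, which proves the theorem if $K_XF\geq3$.

So let $K_XF\leq2$. We have $K_XF>0$ by the Hodge index theorem, $K_XF\geq aF^2\geq2F^2$, and $K_XF\equiv F^2\pmod 2$ by adjunction. This forces $F^2=0$ and $K_XF=2$. Hence the images of two general fibers are disjoint, so no exceptional curve of $\pi$ dominates $B$, and $f$ descends to a morphism $f:X\to B$. Now $K_X\sim Z+f^*D$, and the horizontal part $H$ of $Z$ satisfies $HF=2$ and
\begin{equation}
\label{eq:horizontal}
K_X^2\,\geq\,2a+K_XH.
\end{equation}

If $H$ is reduced, it has at most two components, and adjunction gives $(K_X+H)H\geq-4$. Moreover, $(K_X-H)H=2a+(Z-H)H\geq2a$. Adding these, we find $K_XH\geq a-2$, and thus $K_X^2\geq3a-2\geq3p_g-5$.

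Otherwise $H=2C$ for a section $C$. The dualizing sheaf of $X_\eta$ is then $\OO(2C)$. Hence $X_\eta$ has arithmetic genus $2$ and $h^0(X_\eta,\OO(2C))=2$, so Lemma \ref{lem:section} applies. We twist its exact sequence by $D$ and use Riemann--Roch on $B$. If $g$ is the genus of $B$, then $C^2=2g-2-K_XC$, and we obtain
\begin{align*}
p_g\,\geq\,h^0(X,\OO_X(2C+f^*D))
&\,\geq\,\chi\bigl(f_*\OO_X(2C)\otimes\OO_B(D)\bigr)\\
&\,=\,(a+1-g)+(a+2C^2+1-g)\\
&\,=\,2a+2g-2-2K_XC.
\end{align*}
Thus $K_XH=2K_XC\geq2a-p_g-2$, and \eqref{eq:horizontal} yields $K_X^2\geq4a-p_g-2\geq3p_g-6$.
\end{proof}

\begin{Remark}
In \cite{Lie} the last case uses the bound $h^0(\omega_{F_b}(-P))\leq1$, where $P$ is the point of $C$ on a fiber $F_b$, and this bound is derived from Clifford's inequality. For reducible fibers that step needs further justification. For example, if $F_b$ consists of two elliptic curves joined by a rational curve, then every section of $\omega_{F_b}$ vanishes on the rational curve. Our proof does not need the bound.
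\end{Remark}

\begin{Remark}
Over the complex numbers, Xiao proved the stronger inequality $K_X^2\geq4p_g-6$ for base point free canonical pencils of genus $2$. Pignatelli \cite{Pi} gives a short proof based on the relative canonical algebra, its branch divisor and Fujita's semipositivity theorem. We make no claim about this bound in positive characteristic.
\end{Remark}

\subsection*{Second case: the canonical map is birational}

For a field extension $E/\Lambda$ and $\Lambda$-subspaces $S,T\subseteq E$, we write $ST$ for the span of all products $st$ with $s\in S$ and $t\in T$. The following linear Cauchy--Davenport inequality is known. For separable extensions it is a special case of the theorem of Hou, Leung and Xiang \cite{HLX}. The proof is the usual linear form of Dyson's transform.

\begin{Lemma}
\label{lem:cd}
Let $E/\Lambda$ be a finite field extension with no intermediate field other than $\Lambda$ and $E$. If $S,T\subseteq E$ are $\Lambda$-subspaces containing $1$ with $ST\neq E$, then
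$$
\dim ST\,\geq\,\dim S+\dim T-1.
$$
\end{Lemma}

\begin{proof}
We use induction on $\dim T$, the case $\dim T=1$ being clear. If $\dim T>1$, then $T$ generates $E$ as a $\Lambda$-algebra. Since $0\neq S\neq E$, the space $S$ is not an ideal of $E$. So there is an $e\in S$ with $eT\not\subseteq S$. Put
$$
S'=S+eT,\qquad T'=T\cap e^{-1}S.
$$
Both spaces contain $1$, and we have $S'T'\subseteq ST$ and $\dim S'+\dim T'=\dim S+\dim T$. As $\dim T'<\dim T$, the claim follows by induction.
\end{proof}

Couvreur and Z\'emor \cite{CZ} apply the theorem of \cite{HLX} to the generic fiber of a map from a curve to $\PP^1$, and there the main work is to deal with intermediate fields. We use the generic hyperplane section instead. Its monodromy group is well known to be doubly transitive in every characteristic, see \cite{Ra} or \cite[Section 2]{Ka}, so intermediate fields do not occur. We recall the argument in the course of the proof.

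\begin{Proposition}
\label{prop:curve}
Let $C$ be an integral projective Gorenstein curve over $k$, and let $\LL$ be an invertible sheaf of degree $d$ with $H^0(C,\omega_C\otimes\LL^{-2})\neq0$. Suppose that a base point free subspace $V\subseteq H^0(C,\LL)$ of dimension $r+1$ maps $C$ birationally onto its image. Then $d\geq3r-1$.
\end{Proposition}

\begin{proof}
We regard $V$ as an affine space, with function field $\Lambda$. Let $\sigma\in V\otimes_k\Lambda$ be the generic section and $\Gamma\subset C_\Lambda$ its zero scheme. Then $\Gamma$ is the generic fiber over $V$ of
$$
I=\{(P,s)\in C\times V \mid s(P)=0\}.
$$
Being a vector bundle over $C$, the scheme $I$ is integral. Hence $\Gamma=\Spec E$, where $E=k(I)$ is a field of degree $d$ over $\Lambda$, and $\Gamma$ lies over the generic point of $C$.

We check that Lemma \ref{lem:cd} applies to $E/\Lambda$. Let $C^\circ\subseteq C$ be a smooth dense open subset that is embedded by $V$. By Bertini's theorem, a general $s\in V$ has only simple zeros, all in $C^\circ$. So $E/\Lambda$ is separable. The complement of the diagonal in $\Gamma\times_\Lambda\Gamma$ is the generic fiber over $V$ of
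$$
\{(P,Q,s)\in C^\circ\times C^\circ\times V\mid P\neq Q,\ s(P)=s(Q)=0\}.
$$
This is a vector bundle over the complement of the diagonal in $C^\circ\times C^\circ$, and is therefore irreducible. Thus all ordered pairs of distinct $\Lambda$-embeddings $E\to\Lambda^{\rm sep}$ are Galois conjugate. If there were a field strictly between $\Lambda$ and $E$, one such pair would agree on it and another would not. So there is no such field.

Choose nonzero sections $s_0\in V$ and $z\in H^0(C,\omega_C\otimes\LL^{-2})$. They do not vanish at the generic point of $C$, hence not on $\Gamma$. Put
$$
U=\{(s/s_0)|_\Gamma \mid s\in V\otimes_k\Lambda\}\,\subseteq\,E.
$$
Since $H^0(C_\Lambda,\OO)=\Lambda$, the only sections of $\LL$ vanishing on $\Gamma$ are the scalar multiples of $\sigma$. Hence $\dim_\Lambda U=r$, and clearly $1\in U$.

Now consider the exact sequence
$$
H^0(C_\Lambda,\omega_C\otimes\LL)\to H^0(\Gamma,\omega_C\otimes\LL)\to H^1(C_\Lambda,\omega_C)\to H^1(C_\Lambda,\omega_C\otimes\LL).
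$$
By duality the third term is nonzero and the fourth is zero, so the first map is not surjective. We identify the second term with $E$ by means of the generator $zs_0^3$. The sections $zs_1s_2s_3$ with $s_i\in V$ show that the image of the first map contains $U^3$. Therefore $U^2\subseteq U^3\neq E$, and two applications of Lemma \ref{lem:cd} give
\[
d-1\,\geq\,\dim U^3\,\geq\,\dim U^2+r-1\,\geq\,3r-2.\qedhere
\]
\end{proof}

\begin{Theorem}
\label{thm:birational}
Let $X$ be a minimal surface of general type whose canonical map is birational onto its image. Then $K_X^2\geq L^2\geq3p_g-7$.
\end{Theorem}

\begin{proof}
The first inequality follows from \eqref{eq:defect}. The map $\phi$ embeds a dense open subset of $\widetilde X$. By Bertini's theorems, a general $C\in|L|$ is irreducible and meets this subset in a nonempty smooth curve. As a generically reduced and irreducible divisor on a smooth surface, $C$ is integral and Gorenstein.

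Let $\LL=\OO_C(L)$, and let $V$ be the image of $H^0(\widetilde X,\OO(L))$ in $H^0(C,\LL)$. Then $V$ has dimension $p_g-1$, is base point free, and maps $C$ birationally onto its image. By adjunction, $\omega_C\otimes\LL^{-2}\cong\OO_C(K_{\widetilde X}-L)$. This sheaf has a nonzero section, because
$$
K_{\widetilde X}-L\,=\,(K_{\widetilde X}-\pi^*K_X)+(\pi^*K_X-L)
$$
is linearly equivalent to an effective divisor, which does not contain the general curve $C$. Proposition \ref{prop:curve} with $d=L^2$ and $r=p_g-2$ gives $L^2\geq3p_g-7$.
\end{proof}

\section{Horikawa surfaces}
\label{sec:horikawa}

We now deduce the second theorem of the introduction. Over the complex numbers it is due to Horikawa \cite{Hor1}, \cite{Hor2}, and the degree count below is the classical one. We use del~Pezzo's theorem, which holds in every characteristic \cite{EH}: an integral surface spanning $\PP^n$ has degree at least $n-1$, and in case of equality it is $\PP^2$, the Veronese surface, or a possibly singular rational normal scroll. In particular, a surface of degree $n-1$ is rational.

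\begin{Theorem}
Let $X$ be an even Horikawa surface, or an odd one with $p_g\geq5$. Then $\phi$ has degree $2$ onto a rational surface of degree $p_g-2$ in $\PP^{p_g-1}$. In the even case $|K_X|$ has no base points. In the odd case it has exactly one, and a single blow-up removes it.
\end{Theorem}

\begin{proof}
In the even case $K_X^2>0$ gives $p_g\geq3$. So in both cases $K_X^2<3p_g-6$, and the image $\Sigma$ of $\phi$ is a surface by Theorem \ref{thm:pencil}. From
$$
K_X^2\,\geq\,L^2\,=\,\deg\phi\cdot\deg\Sigma\,\geq\,\deg\phi\cdot(p_g-2)
$$
we get $\deg\phi\leq2$. If $\deg\phi=1$, then Theorem \ref{thm:birational} leaves only the even case with $p_g=3$. But then $X$ is birational to $\PP^2$, which is absurd. Hence $\deg\phi=2$ and $2\deg\Sigma\leq2p_g-3$. It follows that $\deg\Sigma=p_g-2$, that $\Sigma$ is rational, and that $L^2=2p_g-4$.

Thus both sides of \eqref{eq:defect} equal $0$ in the even case and $1$ in the odd case. The term $MZ=K_XM-M^2$ is even by adjunction, so it vanishes. Then $Z^2=K_XZ\geq0$. Since $M^2\geq L^2>0$, the Hodge index theorem shows that the effective divisor $Z$ is zero. Therefore $\sum m_i^2$ is $0$ in the even case and $1$ in the odd case. This means that $\pi$ is the identity in the even case and a single blow-up in the odd case.
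\end{proof}

\end{document}
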